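\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Dir}{\mathcal D}
\newcommand{\thetab}{\theta_{\mathrm b}}
\newcommand{\thetaB}{\theta^{\mathrm B}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Bidirectional $k$-neighbor lattice percolation occurs exactly when $k(k-1)>2d$, outside dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jahnel, K\"oppl, Lodewijks and T\'obi\'as asked for the smallest $k$ for which the bidirectional $k$-neighbor graph on $\Z^d$ percolates. B\"aumler, Jahnel, K\"oppl, Lodewijks, Reeves and T\'obi\'as found that it is asymptotic to $\sqrt{2d}$. We prove that for $d\ge2$ the graph percolates if and only if $k(k-1)>2d$, except that the two pairs $(k,d)=(4,4)$ and $(4,5)$ remain undecided. The proof also gives new upper bounds for the critical probability of Bernoulli bond percolation in dimensions $6$ to $10$, and shows that $(2d-1)p_c(\Z^d)\le1+1/d$ for every $d\ge9$.
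\end{abstract}

\section{The model and the results}\label{sec:model}

Let $\Dir_d=\{\pm e_1,\dots,\pm e_d\}$ be the set of unit vectors of $\Z^d$, and let $1\le k\le2d$. The bidirectional $k$-neighbor graph of Jahnel, K\"oppl, Lodewijks and T\'obi\'as (2025) \cite{JKLT} is defined as follows:
\begin{quote}
The vertices $x\in\Z^d$ carry independent uniform $k$-element subsets $S_x$ of $\Dir_d$. The edge $\{x,x+v\}$ is open if $v\in S_x$ and $-v\in S_{x+v}$.
\end{quote}
Write $\thetaB(k,d)$ for the probability that the open cluster of the origin is infinite. This is one of three lattice versions of the Poisson nearest-neighbor graphs of H\"aggstr\"om and Meester (1996) \cite{HM} and Balister and Bollob\'as (2013) \cite{BB}. The other two keep every chosen edge, with or without its direction, and they percolate if and only if $k\ge2$. The case $k=2$ of that statement is due to Coupier, Henry, Jahnel and K\"oppl \cite{CHJK} for $d=2$ and to Liu, Xiang and Zou (2026) \cite{LXZ} for $d\ge3$.

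In the bidirectional graph the critical number of neighbors grows with $d$. The problem of finding it was posed in \cite[Section 3.2]{JKLT}, with the conjectured answer $\lceil2\sqrt d\,\rceil$. Path counting excludes percolation when $d\ge2$ and $k(k-1)\le2d$; see \cite[Section 2.3]{JKLT}. B\"aumler, Jahnel, K\"oppl, Lodewijks, Reeves and T\'obi\'as (2026) \cite[Section 3.2]{BJKLRT} proved that the critical number is $(1+o(1))\sqrt{2d}$, so the conjecture fails for large $d$. These works do not determine the exact value in any specified dimension $d\ge2$. Our main result is that the path-counting bound is the truth.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $1\le k\le2d$ and $(k,d)\notin\{(4,4),(4,5)\}$. Then
\[
 \thetaB(k,d)>0\iff k(k-1)>2d .
\]
\end{theorem}

Thus the critical number of neighbors is $\lfloor(3+\sqrt{8d+1})/2\rfloor$ for $d=2,3$ and for every $d\ge6$. In particular, the conjecture of \cite{JKLT} already fails at $d=7$.

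Write $\thetab(p,d)$ for the percolation probability of Bernoulli bond percolation on $\Z^d$ with density $p$, and $p_c(d)$ for its critical probability. We will show that
\begin{equation}\label{eq:comparison}
 \thetaB(k,d)\ge\thetab\Big(\frac{k(k-1)}{2d(2d-1)},d\Big).
\end{equation}
Since $k(k-1)$ can equal $2d+2$, Theorem \ref{thm:main} calls for an upper bound on $p_c(d)$ within a factor $1+1/d$ of the elementary lower bound $1/(2d-1)$.

\begin{theorem}\label{thm:bond}
For every $d\ge9$,
\begin{equation}\label{eq:bond}
 \thetab\Big(\frac{1+1/d}{2d-1},d\Big)>0 .
\end{equation}
Moreover, $\thetab(5/33,6)$, $\thetab(10/91,7)$ and $\thetab(1/13,8)$ are positive. In particular,
\[
 \frac1{2d-1}<p_c(d)\le\frac1{2d-3}\qquad\text{for every }d\ge8 .
\]
\end{theorem}

Kesten (1990) \cite{Ke90} proved that $2dp_c(d)\to1$, and the expansion of Hara and Slade (1995) \cite{HS} implies \eqref{eq:bond} for sufficiently large $d$. The computer-assisted lace expansion of Fitzner and van der Hofstad (2017) \cite{FH} applies for $d\ge11$. It gives sharper bounds than ours for $11\le d\le15$ and $d=20$, and we quote it for $11\le d\le15$. For $6\le d\le10$, the best earlier bounds known to us are those of Jiang and Lang (2026) \cite{JL}. They compare with Theorem \ref{thm:bond} as follows.
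\begin{center}
\begin{tabular}{lccccc}
\toprule
$d$&6&7&8&9&10\\
\midrule
upper bound of \cite{JL}&0.1620&0.1367&0.1189&0.1055&0.0950\\
Theorem \ref{thm:bond}&0.1516&0.1099&0.0770&0.0654&0.0579\\
lower bound $1/(2d-1)$&0.0909&0.0769&0.0666&0.0588&0.0526\\
\bottomrule
\end{tabular}
\end{center}

We have not been able to settle the two excluded pairs. By \eqref{eq:comparison}, they would follow from $p_c(4)<3/14$ and $p_c(5)<2/15$. The simulated values $0.160$ and $0.118$ of \cite{Gr} support both inequalities, but our estimates do not reach them.

The proof has two parts. The first is \eqref{eq:comparison}, with a strict improvement in the plane. It uses the vertex-by-vertex replacement of \cite{BJKLRT}, where the smaller density $((k-1)/2d)^2$ was obtained. The second is a percolation criterion for Bernoulli percolation. As in \cite{LXZ}, we collect all exits that can be reached inside a fiber, but our fibers are layers of codimension one or two; see also Sanchis and Silva \cite{SS} for a decomposition into layers. We weight each exit by its open distance from the entrance, and apply the second moment method of Kesten and of Cox and Durrett \cite{CD} to oriented sequences of layers. Fully oriented paths lose $d$ of the $2d$ directions, whereas ours lose at most two.

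For $6\le d\le10$ the criterion is checked by evaluating a few explicit random walk series. These series and the results that we quote are collected in Appendix \ref{app}.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:bond}}

\subsection{Comparison with independent half-edges}\label{sec:half}

Call the elements of $S_x$ the half-edges present at $x$. If half-edges are instead present independently with probability $s$, the open edges form Bernoulli percolation with density $s^2$.

\begin{lemma}[Two-set hitting inequality]\label{lem:hit}
Let $2\le k<2d$, let $S$ be a uniform $k$-element subset of $\Dir_d$, and define $s>0$ by $s^2=k(k-1)/(2d(2d-1))$. For disjoint $A,B\subseteq\Dir_d$ of sizes $a,b\ge1$,
\begin{align}
 \PP(S\cap A\ne\varnothing)&\ge1-(1-s)^a,\label{eq:hit1}\\
 \PP(S\cap A\ne\varnothing,\ S\cap B\ne\varnothing)&\ge\big(1-(1-s)^a\big)\big(1-(1-s)^b\big).\label{eq:hit2}
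\end{align}
\end{lemma}

\begin{proof}
Let $f_m=\binom{2d-m}k/\binom{2d}k$ be the probability of avoiding $m$ given directions, with $f_m=0$ for $m>2d-k$. Since $s\le k/(2d)$, we have $f_a\le(1-k/(2d))^a\le(1-s)^a$. This is \eqref{eq:hit1}.

The second differences
\[
 f_m-2f_{m+1}+f_{m+2}=\binom{2d-m-2}{k-2}\Big/\binom{2d}k,\qquad 0\le m\le2d-k,
\]
form a log-concave sequence that starts at $s^2$, and they vanish for larger $m$. Hence
\[
 h_m=f_m-2f_{m+1}+f_{m+2}-s^2(1-s)^m
\]
is nonnegative up to some index and negative afterwards.

Put $H_j=h_j+\dots+h_{j+a-1}$. We claim that $H_j<0$ implies $H_{j+1}<0$. If $h_j<0$, all later terms are negative. If $h_j\ge0$, then $h_{j+a}<0$ and so $H_{j+1}<H_j$. This proves the claim. Consequently $b\mapsto\sum_{j<b}H_j$ starts at zero, is first nondecreasing, and is then decreasing. By telescoping,
\[
 \sum_{j<b}H_j=1-f_a-f_b+f_{a+b}-\big(1-(1-s)^a\big)\big(1-(1-s)^b\big).
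\]
The limit as $b\to\infty$ is $(1-s)^a-f_a\ge0$. So the sum is nonnegative for every $b$, which is \eqref{eq:hit2}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:comparison}]
The cases $k=1$ and $k=2d$ are trivial. Otherwise we follow \cite{BJKLRT}. Consider the event that the origin is connected to the boundary of a box, and condition on all sets except $S_x$. Let $A$ be the set of directions of those neighbors that choose $x$ and are connected to the origin without using $x$. Define $B$ in the same way, with the boundary in place of the origin.

If the event still depends on $S_x$, then $A$ and $B$ are disjoint and the event says that $S_x$ meets both. When $x$ is the origin or lies on the boundary, only one of these two conditions is present. By Lemma \ref{lem:hit}, replacing $S_x$ by independent half-edges of density $s$ does not increase the probability. Replace the sets one at a time and let the box grow.
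\end{proof}

\subsection{A strict gain in the plane}\label{sec:plane}

For $(k,d)=(3,2)$ the density in \eqref{eq:comparison} is exactly $p_c(2)=1/2$, so more is needed.

\begin{lemma}[The planar case]\label{lem:plane}
$\thetaB(3,2)>0$.
\end{lemma}

\begin{proof}
Partition $\Z^2$ into the blocks $2y+\{0,1\}^2$. Call an edge, and each of its halves, inner if it lies in a block, and outer otherwise. The source is the block of the origin, and the target is the union of the blocks with $\|y\|_\infty\ge N$, where $N\ge5$. Let $E_N$ be the event that the source is connected to the target, with all half-edges at the source and the target declared present. By translation invariance, it suffices to bound $\PP(E_N)$ away from zero.

Put $s=2^{-1/2}$. Let $\mu_\delta$ be the law on the sixteen half-edges of a block under which they are independent, with density $s+\delta$ for inner ones and $s$ for outer ones. Fix a block $Q$ outside the source and the target, and condition on everything outside $Q$. We claim that, for some absolute $\delta>0$, the conditional probability of $E_N$ in the $3$-neighbor model is at least its value under $\mu_\delta$.

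For $\delta=0$ this follows from four replacements as above. That settles the claim when the conditional event does not depend on the inner half-edges. There are only finitely many events on sixteen half-edges, so it remains to prove strict inequality at $\delta=0$ when the event does depend on them.

Call an outer half-edge of $Q$ an entrance if the opposite half-edge is present and belongs to a vertex connected to the source outside $Q$. Define exits in the same way with the target. The event requires a present entrance and a present exit. If all entrances and exits were at one vertex, this requirement would also be sufficient, and the inner half-edges would be irrelevant. So there are an entrance at some $x\in Q$ and an exit at some $x'\in Q$ with $x'\ne x$.

Start from $\mu_0$ and replace $S_x$ first. With positive probability, the half-edges present at the other three vertices are exactly their inner ones and the exit at $x'$. Then $E_N$ says that $S_x$ meets disjoint sets $A$ and $B$, where $A$ contains the entrance and $B$ contains both inner directions. A uniform $3$-element set does this with probability $3/4>s$ if $|A|=1$, and with probability one if $|A|=2$. Hence \eqref{eq:hit2} is strict, and the claim follows.

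Let $\pi_N(\alpha,\beta)$ be the probability of connecting source and target when inner and outer edges are independently open with probabilities $\alpha$ and $\beta$. Replacing the blocks one at a time gives $\PP(E_N)\ge\pi_N(1/2+\delta',1/2)$ for an absolute $\delta'\in(0,1/4)$.

We finish with the argument of Aizenman and Grimmett \cite{AG}. Suppose an outer edge $e$ is open and pivotal. Take an open self-avoiding path that meets the source and the target only at its endpoints. It uses $e$. The outer edges form disjoint $4$-cycles, so the path has an inner edge $e'$ within three steps of $e$. At each vertex of the path between $e$ and $e'$, close all edges not on the path. Every self-avoiding connection must still use $e$, and must now use $e'$ too. So $e'$ is pivotal.

This modification is local. Russo's formula therefore gives $\partial_\beta\pi_N\le C\,\partial_\alpha\pi_N$ on $[1/4,3/4]^2$, with an absolute constant $C$. With $\delta''=\delta'/(C+1)$, Kesten's theorem \cite{Ke80} yields
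\[
 \pi_N(\tfrac12+\delta',\tfrac12)\ge\pi_N(\tfrac12+\delta'',\tfrac12+\delta'')\ge\thetab(\tfrac12+\delta'',2)>0.\qedhere
\]
\end{proof}

\subsection{Weighted clusters in one layer}\label{sec:layer}

We turn to Bernoulli percolation on a layer $\Z^n$, where $n\ge3$. Put $D=2n$ and $q=2n-1$. For an even summable function $f$ on $\Z^n$, let $\hat f(\xi)=\sum_xf(x)\cos(\xi\cdot x)$. Write $\av{\,\cdot\,}$ for the average over $\xi\in[-\pi,\pi]^n$, and set
\[
 \gamma(\xi)=\frac1n\sum_{i=1}^n\cos\xi_i,\qquad \eps=1-\gamma .
\]
For $0<y<1/q$, let $g_y(x)$ be the sum of $y^{|\omega|}$ over non-backtracking walks $\omega$ from $0$ to $x$. The standard formulas are (see \cite[Section 2.1]{FH})
\begin{equation}\label{eq:nbw}
 \hat g_y=\frac{1-y^2}{1+qy^2-Dy\gamma}>0,\qquad \sum_xg_y(x)=\frac{1+y}{1-qy}.
\end{equation}

Fix the density $p\le5/33$ and a number $z$ with $0<z<\min\{p,1/q\}$. Put
\[
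 \rho=\frac zp,\qquad\zeta=\frac{z^2}p,\qquad g=g_z,\qquad
 \lambda=\frac{1+z}{1-qz},\qquad\lambda'=\frac{1+\zeta}{1-q\zeta}.
\]
Let $\operatorname{dist}$ be the graph distance along open edges, and call shortest open paths geodesics. Define
\[
 W(x,y)=\rho^{\operatorname{dist}(x,y)},\qquad\tau(x)=\EE W(0,x),\qquad\chi=\sum_x\tau(x),\qquad\varphi=\tau/\chi,
\]
where $\rho^\infty=0$. Summing over possible geodesics gives $\tau\le g$, so $\chi\le\lambda$.

Let $\ell_{2m}$ be the number of oriented self-avoiding cycles of length $2m$ starting at the origin. Set
\begin{equation}\label{eq:Delta}
 \Delta=\sum_{m\ge2}c_m\,\ell_{2m}(zp)^m,\qquad c_m=\frac{\rho^{m-1}}{Dp}+\frac12+\sum_{i=1}^{m-1}\rho^i .
\end{equation}

\begin{lemma}[Mean weight of a cluster]\label{lem:mean}
If $\Delta\le Dz$, then $\displaystyle\chi\ge\frac{1+z}{1-qz+\Delta}$.
\end{lemma}

\begin{proof}
Let $W^X$ denote $W$ computed after deleting the vertex set $X$. Put $\psi=\sum_v\EE W^{\{e_1\}}(0,v)$, which is finite. Let $X$ be $\varnothing$ or $\{e_1\}$. For $v\ne0$ and for neighbors $y\notin X$ of $0$, put
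\[
 a_y(v)=\rho\,\one\{\{0,y\}\text{ is open}\}\,W^{X\cup\{0\}}(y,v).
\]
Then, with the last sum over unordered pairs of distinct neighbors,
\begin{equation}\label{eq:bonf}
 W^X(0,v)=\max_ya_y(v)\ge\sum_ya_y(v)-\sum_{\{y,y'\}}\min\{a_y(v),a_{y'}(v)\}.
\end{equation}

If $X=\varnothing$, then $\sum_{y,v}\EE a_y(v)=Dz\psi$. If $X=\{e_1\}$, then $W^{\{0,e_1\}}(y,v)$ differs from $W^{\{0\}}(y,v)$ only if a geodesic in $\Z^n\setminus\{0\}$ passes through $e_1$. Fix its part from $y$ to $e_1$. The rest avoids those edges and the vertex $0$, so its expected weight, summed over $v$, is at most $\psi$. The fixed part closes up through $0$ to a cycle with a prescribed last edge. Hence
\[
 \sum_{y,v}\EE a_y(v)\ge\Big(qz-\sum_{m\ge2}\frac{\ell_{2m}}Dz^{2m-1}\Big)\psi .
\]

Now suppose $a_y(v)$ and $a_{y'}(v)$ are both positive. Choose corresponding geodesics, and let $u$ be the first vertex of the second that lies on the first. Together with the two edges at $0$, their parts before $u$ form an open cycle. Let $i$ and $2m-i$ be the lengths of its two arcs from $0$ to $u$. Their parts after $u$ have a common length $l$, so the minimum in \eqref{eq:bonf} equals $\rho^{\max\{i,2m-i\}+l}$. After $u$, the first geodesic avoids the rest of the cycle. The sum of the expected minima over $v$ and $\{y,y'\}$ is therefore at most
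\[
 \frac\psi2\sum_{m\ge2}\ell_{2m}\,p^{2m}\sum_{i=1}^{2m-1}\rho^{\max\{i,2m-i\}} .
\]
The two error terms add up to $\Delta\psi$. Thus $\psi\ge1+(qz-\Delta)\psi$ and $\chi\ge1+(Dz-\Delta)\psi$, which give the assertion.
\end{proof}

We also need to know that $\varphi$ is spread out. Put
\[
 b_1=Dz\big(1-(6n-3)z^2\big),\quad b_2=(Dz)^2\big(1-(12n-8)z^2\big),\quad b_3=(Dz)^3,\quad b_4=(Dz)^4 .
\]
Suppose that a number $V$ has been chosen such that
\begin{equation}\label{eq:side1}
 b_1,b_2\ge0,\qquad0<V\le0.93\sum_{i=1}^4ib_i,\qquad V\le1.4\chi,\qquad2(1+\lambda)\le3\chi .
\end{equation}

\begin{lemma}[Spreading of the exit point]\label{lem:spread}
Under \eqref{eq:side1},
\[
 \frac1{1-\hat\varphi^2}\le\frac\chi{2V}\Big(4+\frac1\eps\Big).
\]
\end{lemma}

\begin{proof}
Let $1\le\|x\|_1\le4$, and let $\omega$ be a shortest lattice path from $0$ to $x$. There are at most $23$ other such paths. At most three of them have exactly two edges outside $\omega$, and the rest have at least three. Since $(3p^2+20p^3)/2<0.07$, Bonferroni's inequality shows that $\tau(x)$ is at least $0.93z^{\|x\|_1}$ times the number of shortest paths.

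Let $w_j(x)$ count all $j$-step walks from $0$ to $x$. We have $w_3(e_1)=6n-3$, $w_4(2e_1)=12n-8$ and $w_4(e_1+e_2)=24n-24$. It follows that for all $x\ne0$,
\[
 \tau(x)\ge0.93\big[zw_1+z^2w_2+z^3(w_3-(6n-3)w_1)+z^4(w_4-(12n-8)w_2)\big](x).
\]
Multiply by $1-\cos(\xi\cdot x)$ and sum, using $\hat w_j=(D\gamma)^j$. When $\gamma\ge0$, Bernoulli's inequality gives $1-\gamma^i\ge i\eps/(1+(i-1)\eps)$. Hence
\begin{equation}\label{eq:gap}
 \chi-\hat\tau\ge0.93\sum_{i=1}^4b_i(1-\gamma^i)\ge\frac{V\eps}{1+3\eps}\qquad\text{if }\gamma\ge0 .
\end{equation}

Since $\tau\le g$, we also have $|\hat\tau-\hat g|\le\lambda-\chi\le\chi/2-1$. By \eqref{eq:nbw}, this gives $\hat\varphi>-1/2$ everywhere, and $\hat\varphi\le1/2$ where $\gamma\le0$. Put $K=\chi/(2V)$, so that $K>1/3$. If $\hat\varphi\le1/2$, then $1/(1-\hat\varphi^2)\le4/3\le4K$. Otherwise \eqref{eq:gap} applies, and
\[
 \frac1{1-\hat\varphi^2}=\frac1{2(1-\hat\varphi)}+\frac1{2(1+\hat\varphi)}\le K\Big(3+\frac1\eps\Big)+\frac13\le K\Big(4+\frac1\eps\Big).\qedhere
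\]
\end{proof}

The next lemma is a weighted tree-graph bound in the manner of Aizenman and Newman \cite{AN}. Put $B=g*g$. Define $B_0(0)=1$ and $B_0(u)=B(u)$ for $u\ne0$, so that $B_0\le B$. For $w\ne0$ put $B_w(u)=B(u-w)$. Finally, let
\[
 J(u,u')=\sum_y\EE\big[W(0,y)W(u,y+u')\big].
\]

\begin{lemma}[Two geodesics in one layer]\label{lem:tree}
For all $u,u'\in\Z^n$,
\begin{equation}\label{eq:tree}
 J(u,u')\le(\tau*\tau)(u'-u)+(\lambda'-1)B_0(u)B_0(u')+\sum_{w\ne0}g_\zeta(w)B_w(u)B(u'+w).
\end{equation}
The last sum may be omitted if $u'=0$. Also $J(0,0)\le\lambda'$.
\end{lemma}

\begin{proof}
Choose geodesics $\omega$ from $0$ to $y$ and $\omega'$ from $u$ to $y'=y+u'$, when both exist. First suppose they are edge-disjoint. The increasing events $\{\operatorname{dist}(0,y)\le i\}$ and $\{\operatorname{dist}(u,y')\le i'\}$ then occur disjointly for all $i\ge|\omega|$ and $i'\ge|\omega'|$. Use $\rho^l=(1-\rho)\sum_{i\ge l}\rho^i$ and the van den Berg--Kesten inequality \cite{BK}. This case contributes at most $\tau(y)\tau(y'-u)$, and summing over $y$ gives the first term.

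Otherwise let $\alpha$ and $\beta$ be the first and last vertices of $\omega'$ that lie on $\omega$. They are distinct, and the two geodesics have equal lengths between them. Consider the three pieces into which they cut $\omega$, the part of $\omega'$ before $\alpha$, and the part of $\omega'$ after $\beta$. These five self-avoiding paths are open and edge-disjoint. When we sum over them, an edge of the middle piece contributes $\rho^2p=\zeta$, and every other edge contributes $\rho p=z$.

If $\omega$ visits $\alpha$ before $\beta$, the total is at most $B(u)(\lambda'-1)B(u')$. When $u=0$, both initial pieces are empty, so the factor $B(u)$ can be replaced by one. The same holds for $B(u')$ when $u'=0$. This gives the second term.

If $\omega$ visits $\beta$ first, put $w=\alpha-\beta$. Summing over $y$ gives at most $B(u'+w)$, and summing over $\beta$ gives at most $B(u-w)$. This gives the last term. The case cannot occur when $u'=0$, because then $\beta=y$.

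Finally, $\EE W(0,y)^2\le g_\zeta(y)$, which proves the bound on $J(0,0)$.
\end{proof}

\subsection{A second moment criterion}\label{sec:criterion}

Let $r\in\{1,2\}$. Put $(\alpha_1,\beta_1)=(1,1)$ and $(\alpha_2,\beta_2)=(3/8,1/5)$, and define
\[
 I_j=\av{\hat g^{\,j}},\qquad T=\av{\hat g^{\,8}(8+1/\eps)},\qquad
 A=\frac{\lambda'/p-1}{r\chi^2},\qquad S=\frac{\alpha_rI_6}{\chi^2}+\frac{\beta_rT}{2V\chi^3},
\]
\begin{equation}\label{eq:eta}
 \eta=A+\frac{(\lambda'-1)(I_4-1)+\rho(I_5-I_4)+AI_4}{r\chi^2}+\frac{(2\lambda'-2+A)S}{\chi^2}.
\end{equation}

\begin{lemma}[Percolation through layers]\label{lem:criterion}
Assume \eqref{eq:side1} and
\begin{equation}\label{eq:side2}
 4(I_4-1)\le D,\qquad2(\lambda'+I_4)\le\lambda'/p .
\end{equation}
If $\eta<1$, then $\thetab(p,n+r)>0$.
\end{lemma}

\begin{proof}
Write $\Z^{n+r}=\Z^n\times\Z^r$, and let $W_v$ be the weight $W$ in the layer $\Z^n\times\{v\}$. Put
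\[
 Z_N=\sum\prod_{j=1}^NW_{v_{j-1}}(x_{j-1},x_j)\,\one\big\{\{(x_j,v_{j-1}),(x_j,v_j)\}\text{ is open}\big\}.
\]
Here $x_0=0$ and $v_0=0$. The sum is over all $x_1,\dots,x_N\in\Z^n$ and all $v_1,\dots,v_N$ whose increments are positive unit vectors. Then $\EE Z_N=(rp\chi)^N$, and $Z_N>0$ implies that the origin is connected to distance $N$. By the Cauchy--Schwarz inequality, it suffices to bound $\EE Z_N^2/(\EE Z_N)^2$ uniformly in $N$.

\smallskip\noindent\emph{The pair kernel.}
Follow the difference $(u,v)\in\Z^n\times\Z^r$ of two sequences. Different values of $j$ use disjoint sets of edges, so
\[
 \EE Z_N^2/(\EE Z_N)^2=(M^N\one)(0,0)
\]
for a nonnegative kernel $M$. To describe it, let $\sigma$ be the law of the difference of two independent uniform positive unit vectors of $\Z^r$. Let $\Pi$ be the random walk kernel with step law $(\varphi*\varphi)\otimes\sigma$. From a state with $v\ne0$, the two sequences use different layers, and $M$ agrees with $\Pi$. From $(u,0)$ we have
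\[
 M\big((u,0),(u',v')\big)=
 \begin{cases}
 J(u,u')\sigma(v')/\chi^2,&(u',v')\ne(0,0),\\
 J(u,0)/(rp\chi^2),&(u',v')=(0,0).
 \end{cases}
\]
The extra factor $1/p$ appears when both sequences leave by the same edge.

Extend each $B_w$ to $\Z^n\times\Z^r$ by zero for $v\ne0$. Define measures
\begin{align*}
 \nu_0(u',v')&=A\,\one\{(u',v')=(0,0)\}+\chi^{-2}(\lambda'-1)B(u')\sigma(v')\,\one\{(u',v')\ne(0,0)\},\\
 \nu_w(u',v')&=\chi^{-2}g_\zeta(w)B(u'+w)\sigma(v'),\qquad w\ne0 .
\end{align*}
Lemma \ref{lem:tree} gives
\begin{equation}\label{eq:kernel}
 M\le\Pi+\sum_wB_w\otimes\nu_w .
\end{equation}
Only the transition from $(u,0)$ to $(0,0)$ needs comment. There $M-\Pi$ equals $[J(u,0)/p-(\tau*\tau)(u)]/(r\chi^2)$. For $u\ne0$ this is at most $AB(u)$, because $\tau*\tau\le B$. For $u=0$ it is at most $A$, because $J(0,0)\le\lambda'$ and $(\tau*\tau)(0)\ge1$.

Put $\mathcal G=\sum_{j\ge0}\Pi^j$. We will show that
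\begin{equation}\label{eq:goal}
 C_0:=\sup_w\,(\mathcal GB_w)(0,0)<\infty,\qquad\sum_w\nu_w(\mathcal GB_{w'})\le\eta\quad\text{for every }w'.
\end{equation}
This will finish the proof. Indeed, expand the $N$th power of the right side of \eqref{eq:kernel} according to the number $l$ of factors other than $\Pi$, and use $\Pi\one=\one$. Summing successively over $w_1,\dots,w_l$, we obtain
\begin{align*}
 (M^N\one)(0,0)&\le1+\sum_{l\ge1}\sum_{w_1,\dots,w_l}(\mathcal GB_{w_1})(0,0)\Big[\prod_{i<l}\nu_{w_i}(\mathcal GB_{w_{i+1}})\Big]\nu_{w_l}(\one)\\
 &\le1+\frac{C_0}{1-\eta}\sum_w\nu_w(\one)<\infty .
\end{align*}

\smallskip\noindent\emph{A Green function sum.}
Put $\kappa_j=\sigma^{*j}(0)$. Thus $\kappa_j=1$ if $r=1$, and $\kappa_j=\binom{2j}j4^{-j}$ if $r=2$. For $j\ge1$, the function $B*B*\varphi^{*(2j-2)}$ has a nonnegative Fourier transform. Its maximum is therefore its value at zero,
\[
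 U_j=\av{\hat g^{\,4}\hat\varphi^{2j-2}}.
\]
We have $U_1=I_4$ and $U_2\le I_6/\chi^2$. If $r=2$, then
\[
 \sum_{j\ge3}(\kappa_j-1/5)_+=\sum_{j=3}^7(\kappa_j-1/5)<0.27<\frac45\cdot\frac\chi{2V}.
\]
So for both values of $r$, Lemma \ref{lem:spread} gives
\[
 \sum_{j\ge3}\kappa_j\hat\varphi^{2j-6}\le\frac{\beta_r\chi}{2V}\Big(8+\frac1\eps\Big).
\]
The function $8+1/\eps$ is integrable and has nonnegative Fourier coefficients, since $1/\eps$ is the transform of the simple random walk Green function. Together with $\tau\le g$, this gives $\av{\hat g^{\,4}\hat\tau^4(8+1/\eps)}\le T$. Therefore
\begin{equation}\label{eq:green}
 \sum_{j\ge2}\kappa_jU_j\le S .
\end{equation}

\smallskip\noindent\emph{Verification of \eqref{eq:goal}.}
Since $\varphi*\varphi\le B/\chi^2$, inequality \eqref{eq:green} yields
\begin{equation}\label{eq:atom}
 (\mathcal GB_{w'})(0,0)\le B_{w'}(0)+\chi^{-2}(I_4/r+S).
\end{equation}
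Thus $C_0<\infty$, and the atom of $\nu_0$ at $(0,0)$ contributes at most $A$ times the right side of \eqref{eq:atom}.

Consider the rest of $\sum_w\nu_w$. The term $\Pi^{j-1}$ of $\mathcal G$, for $j\ge2$, contributes at most $2(\lambda'-1)\kappa_jU_j/\chi^2$. These terms sum to at most $2(\lambda'-1)S/\chi^2$. The term $\Pi^0$ contributes at most
\begin{equation}\label{eq:direct}
 \frac1{r\chi^2}\Big[(\lambda'-1)\sum_{u\ne0}B(u)B(u-w')+\sum_{w\ne0}g_\zeta(w)(B*B)(w+w')\Big].
\end{equation}
Note that $B(0)\ge g(0)\ge1$, that $\sum_uB(u)^2=I_4$, and that $g_\zeta(w)\le\rho g(w)$ for $w\ne0$. If $w'=0$, the two sums in \eqref{eq:direct} are thus at most $I_4-1$ and $\rho(I_5-I_4)$. Since $B_0(0)=1$, all the contributions add up to at most $\eta$.

If $w'\ne0$, the two sums are at most $I_4$ and $\rho I_5$, because $\hat g>0$. This increases our bound by $(\lambda'-1+\rho I_4)/(r\chi^2)$, which is at most $A/2$ by \eqref{eq:side2}. On the other hand, $w'$ has at least $D$ images under the lattice symmetries. Hence $B_{w'}(0)^2\le(I_4-1)/D\le1/4$, and our bound for the atom decreases by at least $A/2$. This proves \eqref{eq:goal}.
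\end{proof}

\subsection{The choice of parameters and the proofs}\label{sec:finish}

Write $P_{2m}=\av{\gamma^{2m}}$ for the return probabilities of simple random walk on $\Z^n$.

\begin{lemma}[Uniform bounds in high dimensions]\label{lem:high}
Let $n\ge15$. Then $\av{\eps^{-4}}\le5.7$, $\av{\eps^{-5}}\le17$ and $\av{\eps^{-6}}\le85$. If $1/D\le p\le1/q$, then $D\Delta\le0.26$.
\end{lemma}

\begin{proof}
Write a standard Gaussian variable as $R\sin\vartheta$, using polar coordinates in the plane. The conditional mean of its square given $\vartheta$ is $1-\cos2\vartheta$. So $\eps$ has the law of a conditional expectation of the average of $n$ independent squared Gaussians. Jensen's inequality gives
\[
 \av{\eps^{-j}}\le\prod_{i=1}^j\frac n{n-2i},\qquad 2j<n,
\]
which proves the first three bounds.

Let $N_{2m}$ count non-backtracking walks of length $2m$ from $0$ to $0$. We have $c_m\le m+1/2$, $\ell_{2m}\le N_{2m}$ and $zp\le q^{-2}$. By \eqref{eq:nbw},
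\[
 \partial_y(y\hat g_y)=\frac{(1-qy^2)\hat g_y^{\,2}-2y^2\hat g_y}{1-y^2}.
\]
Drop the negative term, average, and let $y\uparrow1/q$. This gives
\[
 1+2\Delta\le\sum_{m\ge0}(2m+1)N_{2m}q^{-2m}\le\Big(1-\frac3D+\frac1{D(D-1)}\Big)\av{\eps^{-2}} .
\]
Here $\av{\eps^{-2}}=\sum_m(2m+1)P_{2m}$. Pairing opposite steps of a closed walk shows that $P_{2m}\le(2m-1)!!/D^m$. Use this bound for $m\le7$, and use $P_{2m}\le P_{16}\le15!!/D^8$ for $8\le m<D$. For $m\ge D$, use $\sum_m\binom{2m+5}5P_{2m}=\av{\eps^{-6}}\le85$. We obtain
\[
 2\Delta\le\frac{7.14}{D^2}+\sum_{m=3}^7\frac{(2m+1)!!}{D^m}+\frac{15!!}{D^6}+\frac{120\cdot85}{(2D)^4}.
\]
After multiplication by $D$, the right side is decreasing in $D$ and is less than $0.52$ at $D=30$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:bond}}]
First let $d\ge16$. Take $r=1$, $n=d-1$, $p=1/(q+0.2)$ and $z=1/(q+0.7)$. The density in \eqref{eq:bond} equals $1/(q+3/(d+1))$, so it exceeds $p$. Lemmas \ref{lem:mean} and \ref{lem:high}, and the inequality $1/\zeta\ge2/z-1/p=q+1.2$, give
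\[
 \lambda=\frac{D+0.7}{0.7},\qquad\chi\ge\frac{D+0.7}{0.96}>31.9,\qquad\lambda'\le\frac{D+1.2}{1.2}.
\]
Hence $A\le\lambda'/(p\chi^2)\le0.768$ and $\lambda'/\chi^2\le0.0264$.

Since $Dz\ge1$, we may take $V=6.5$, and \eqref{eq:nbw} gives $1/\hat g\ge1/\lambda+\eps$. Thus $I_4\le5.7$, $I_5\le17$ and $I_6\le85$. The weighted arithmetic--geometric mean inequality gives
\[
 (1/\lambda+\eps)^8\ge(8/3)^3(8/5)^5\lambda^{-3}\eps^5\ge198\lambda^{-3}\eps^5 .
\]
So $T\le1.12\lambda^3$ and $S\le0.31$. Conditions \eqref{eq:side1} and \eqref{eq:side2} hold, and
\[
 \eta\le0.768+0.0264\cdot4.7+\frac{17+4.4}{31.9^2}+2\cdot0.0264\cdot0.31<0.94 .
\]
Lemma \ref{lem:criterion} proves \eqref{eq:bond} for these $d$. For $11\le d\le15$, \eqref{eq:bond} follows from Theorem \ref{thm:quoted}(iii).

For $6\le d\le10$, take $n=d-r$ and the parameters in the following table. The entries for $\chi$ are lower bounds from Lemma \ref{lem:mean}. Those for $\Delta$, $\lambda'$, $I_4$, $I_5$, $I_6$, $T$ and $\eta$ are upper bounds. Appendix \ref{app} gives the series for $\Delta$, $I_j$ and $T$.
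\begin{center}\small
\begin{tabular}{ccccccccccccc}
\toprule
$d$&$r$&$p$&$z$&$V$&$\Delta$&$\chi$&$\lambda'$&$I_4$&$I_5$&$I_6$&$T$&$\eta$\\
\midrule
6&2&$5/33$&$0.095$&3.7&0.031&2.99&1.82&1.95&3.1&5.7&540&0.97\\
7&2&$10/91$&$0.09$&6&0.032&4.9&3.19&2.45&5&13&3500&0.87\\
8&1&$1/13$&$1/14$&8.3&0.021&11.59&7.75&2.4&5.6&21&26500&0.98\\
9&1&$10/153$&$5/79$&8.8&0.0153&16.1&13.16&2.1&4.4&15&25000&0.88\\
10&1&$11/190$&$1/18$&8.5&0.0108&15.9&11.24&1.8&3&7&3500&0.82\\
\bottomrule
\end{tabular}
\end{center}
The expression \eqref{eq:eta} is decreasing in $\chi$ and increasing in $\lambda'$, $I_5$, $I_6$ and $T$. It is also increasing in $I_4$, because $\lambda'-1\ge\rho$ in every row. The last column therefore follows by substituting the others. Each row satisfies \eqref{eq:side1} and \eqref{eq:side2}, so Lemma \ref{lem:criterion} applies. The last two values of $p$ are the densities in \eqref{eq:bond} for $d=9$ and $d=10$.

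The lower bound $p_c(d)>1/(2d-1)$ is the usual consequence of the fact that the connective constant of $\Z^d$ is less than $2d-1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Put $p=k(k-1)/(2d(2d-1))$. A given self-avoiding path of length $L$ is open with probability at most $p^{L-1}$, since each interior vertex must choose two specified directions. If $k(k-1)\le2d$, then $p\le1/(2d-1)$. The connective constant is less than $2d-1$, so $\thetaB(k,d)=0$. This is the argument of \cite{JKLT}.

Now let $k(k-1)>2d$. Both sides are even, so $p\ge(1+1/d)/(2d-1)$. For $d\ge9$, apply \eqref{eq:comparison} and \eqref{eq:bond}. For $d=6,7,8$ we have $k\ge5$, so $p$ is at least $5/33$, $10/91$ and $1/12$, respectively. These cases also follow from \eqref{eq:comparison} and Theorem \ref{thm:bond}.

For $d=4,5$ we have excluded $k=4$, so $p\ge5/14$ and $p\ge2/9$, respectively. For $d=3$ we have $k\ge4$ and $p\ge2/5$. In these three dimensions $p>p_c(d)$ by Theorem \ref{thm:quoted}(i) and (ii), and \eqref{eq:comparison} applies. For $d=2$, the case $k=3$ is Lemma \ref{lem:plane}, and when $k=4$ every edge is open.
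\end{proof}

\appendix
\section{The quoted bounds and the random walk series}\label{app}

\begin{theorem}[Quoted bounds]\label{thm:quoted}
The following hold for Bernoulli bond percolation.
\begin{enumerate}
\item[(i)] \cite[Theorem 2.1]{GPS} $p_c(4)\le p_c(3)\le2\sin(\pi/18)<0.3473$.
\item[(ii)] \cite[Table 2]{JL} $p_c(5)\le0.2032$.
\item[(iii)] \cite[Theorem 1.2]{FH} $(2d-1)p_c(d)\le1.01306$ for $11\le d\le15$.
\end{enumerate}
\end{theorem}

All the quantities in the table of Subsection \ref{sec:finish} are determined by the return probabilities
\[
 P_{2m}=D^{-2m}\sum_{m_1+\dots+m_n=m}\frac{(2m)!}{(m_1!\cdots m_n!)^2}.
\]
Tails of series in $P_{2m}$ are controlled by
\begin{equation}\label{eq:tail}
 P_{2m}\le2\av{e^{-2m\eps}}\le2\Big(\frac{\pi n}{16m}\Big)^{n/2},
\end{equation}
which follows from the symmetry of the law of $\gamma$ and from $1-\cos\xi_i\ge2\xi_i^2/\pi^2$.

\smallskip\noindent\emph{The quantities $I_j$ and $T$.}
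Put $c=(1-z^2)/(1+qz^2)$ and $t=Dz/(1+qz^2)<1$. Then $\hat g=c/(1-t\gamma)$, so
\[
 I_j=c^j\sum_{m\ge0}\binom{2m+j-1}{j-1}t^{2m}P_{2m},\qquad
 T=8I_8+c^8\sum_{m\ge0}P_{2m}\sum_{l=0}^{2m}\binom{l+7}7t^l .
\]
The terms are positive rational numbers. The first series converges geometrically. The $m$th term of the second, with its factor $c^8$, is at most $\lambda^8P_{2m}$, so \eqref{eq:tail} bounds its remainder. The table lists these sums rounded upwards.

\smallskip\noindent\emph{The quantity $\Delta$.}
A closed non-backtracking walk can be lengthened in at least $D-2$ ways by adding a first step and, at the end, the reverse of that step. The resulting closed walks are not cycles, so
\[
 \ell_{2m}\le N_{2m}-(D-2)N_{2m-2},\qquad m\ge2,
\]
where $N_2=0$. The numbers $N_{2m}$ are the coefficients of $\av{\hat g_y}$. Letting $y\uparrow1/q$ in \eqref{eq:nbw} gives $\sum_{m\ge0}N_{2m}q^{-2m}=(1-1/q)G_n$, where $G_n=\sum_mP_{2m}$ is the classical Green constant of simple random walk. Hence
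\[
 \Delta\le\sum_{m=2}^5c_m\big(N_{2m}-(D-2)N_{2m-2}\big)(zp)^m
 +\Big(\frac{q-1}qG_n-1-\sum_{m=2}^5\frac{N_{2m}}{q^{2m}}\Big)\max_{m\ge6}c_m(q^2zp)^m .
\]
The entries for $\Delta$ follow from this inequality and the values below.
\begin{center}
\begin{tabular}{crrrrc}
\toprule
$n$&$N_4$&$N_6$&$N_8$&$N_{10}$&upper bound for $G_n$\\
\midrule
4&48&1200&36432&1202880&1.23947\\
5&80&2800&124080&6154400&1.15631\\
7&168&9240&671832&56883120&1.09391\\
8&224&14560&1266720&129911936&1.07865\\
9&288&21600&2188512&263833920&1.06775\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
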